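\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Fred}{Fred}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Kirwan surjectivity for quasi-symplectic groupoids]{Kirwan surjectivity in $K$-theory for Hamiltonian quotients by proper quasi-symplectic groupoids}
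\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamiltonian actions, loop groups, quasi-symplectic groupoids, Kac--Moody groups, $K$-theory}
\subjclass[2020]{Primary: 53D20; Secondary: 19L47, 22E67, 53D17}

\begin{abstract}
Let $\Gamma$ be a proper quasi-symplectic groupoid whose leaf space has convex universal cover, and let $M$ be a Hamiltonian $\Gamma$-space with proper moment map. We prove that restriction from the homotopy fibre of the moment map to its actual fibre is a split surjection in integral equivariant $K$-theory, and also in $K$-theory twisted by a projective bundle of finite rank. For the conjugation groupoid of a compact Lie group this strengthens the theorem of Harada and Selick on Hamiltonian loop group quotients. In general the moment map has no norm-square. We use instead a convex function on the building of a Kac--Moody group constructed from $\Gamma$. Examples show that neither convexity nor the restriction on the twisting can be omitted.
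\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper proves a surjectivity theorem in integral equivariant $K$-theory for Hamiltonian spaces of proper quasi-symplectic groupoids. The theorem of Harada and Selick \cite{HS} on loop group quotients is the case of one particular groupoid, and in that case we also strengthen its conclusion.

We first recall the earlier results. Let a compact Lie group $G$ act on a symplectic manifold $M$ with proper moment map $\mu:M\to\g^*$. Kirwan \cite{Kir} used the Morse theory of $\|\mu\|^2$ to show that restriction from $M$ to $\mu^{-1}(0)$ is onto in rational equivariant cohomology. Harada and Landweber \cite{HL} proved the same in integral $K$-theory. For a Hamiltonian space $\cM$ of the loop group $L_sG$ with proper moment map, the cohomological statement is due to Bott, Tolman and Weitsman \cite{BTW}, and Harada and Selick \cite{HS} proved that
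\begin{equation}\label{eq:HS}
K_G^*(\cM)\longrightarrow K_G^*(\mu^{-1}(0))
\end{equation}
is onto. Later work produced splittings of the Kirwan map. Halpern-Leistner \cite{HaL} did so for derived categories in geometric invariant theory, and Pomerleano and Teleman \cite{PT} for integral cohomology and complex bordism of free quotients of compact Hamiltonian manifolds. All of this work stratifies the space by means of an invariant norm.

By \cite{AMM}, the space $\cM$ in \eqref{eq:HS} is the pull-back of a compact quasi-Hamiltonian space $M\to G$ along the holonomy map $L_s\g^*\to G$. As $L_s\g^*$ is contractible, \eqref{eq:HS} compares the homotopy fibre of a moment map with its fibre. In this form the statement makes sense in Xu's general theory \cite{Xu}, where moment maps $\mu:M\to P$ take values in the base of a quasi-symplectic groupoid $\Gamma\rightrightarrows P$. Compactness of $G$ is replaced by properness of $\Gamma$. Zung \cite{Zung} extended the convexity theorems to this setting, and our purpose is to extend Kirwan surjectivity to it.

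Write $\fX=[P/\Gamma]$ for the quotient stack. Fix $x\in P$, and put $G=\Gamma_x$ and $Z=\mu^{-1}(x)$. A \emph{contractible model at $x$} consists of a metrizable $G$-space $\cA$ having an equivariant strong deformation retraction to a point $o$, and a continuous morphism $[\cA/G]\to\fX$ which restricts on $[o/G]$ to the inclusion of the orbit of $x$. It determines a $G$-space
\[
\cM=\cA\times_{\fX}[M/\Gamma],
\]
whose fibre over $o$ is $Z$. For instance, if $\Gamma$ is an action groupoid, any $G$-map $(\cA,o)\to(P,x)$ provides such a morphism, and then $\cM=\cA\times_PM$. Taking for $\cA$ the space of paths from $x$ gives the usual homotopy fibre.

The leaf space of $\Gamma$ is an integral affine orbifold. We call $\Gamma$ \emph{convex} if the universal cover of this orbifold is a convex open subset of a vector space (Definition~\ref{def:convex}).

\begin{theorem}\label{thm:main}
Let $\Gamma\rightrightarrows P$ be a convex proper quasi-symplectic groupoid, and let $M$ be a Hamiltonian $\Gamma$-space with proper moment map $\mu$. For every $x\in P$ and every contractible model at $x$, the restriction map
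\[
K_G^*(\cM)\longrightarrow K_G^*(\mu^{-1}(x))
\]
is surjective and has an additive right inverse. The same holds in $K$-theory twisted by any $\Gamma$-equivariant principal $PU(n)$-bundle over $M$. In particular, if $G$ acts freely on $\mu^{-1}(x)$, then the Kirwan map $K_G^*(\cM)\to K^*(\mu^{-1}(x)/G)$ is a split surjection.
\end{theorem}

The isotropy groups may be disconnected, and $x$ need not be a regular value. The coadjoint groupoid gives back the theorem of \cite{HL}. The conjugation groupoid gives the following.

\begin{corollary}\label{cor:loop}
Let $G$ be a compact Lie group with a bi-invariant metric, let $s>3/2$, and let $\cM$ be a Hamiltonian $L_sG$-space with proper moment map $\mu$. For every $\xi\in L_s\g^*$, with stabilizer $G_\xi\subset L_sG$, the map $K^*_{G_\xi}(\cM)\to K^*_{G_\xi}(\mu^{-1}(\xi))$ is a split surjection. This remains true after twisting by any $L_sG$-equivariant principal $PU(n)$-bundle over $\cM$.
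\end{corollary}

Surjectivity in the untwisted case with $\xi=0$ is \cite[Theorem 1.1]{HS}. Theorem~\ref{thm:main} also covers twisted conjugation, Lagrangian torus bundles over complete integral affine manifolds, and the Tits cones of arbitrary Kac--Moody groups (Example~\ref{ex:convex}). In the last two cases there is in general no invariant inner product, so neither $\|\mu\|^2$ nor the energy functional of \cite{BTW,HS} is available.

As in \cite{HS}, $K$-theory means representable complex equivariant $K$-theory: $K_G^0(X)=[X,\Fred(\mathcal H_G)]_G$, as in \cite{AS}. On compact spaces it is the theory of \cite{Seg}.

The proof has two parts. We first construct from $\Gamma$ a Kac--Moody group $\cG\supset G$, and from $M$ a $\cG$-space $Y\supset Z$ lying over the building of $\cG$. Every $\cM$ maps to $Y$, so it is enough to treat $Y$. We then filter $Y$ by compact subsets, using a strictly convex function on an apartment which is Weyl invariant up to affine functions. This gives a complete additive description of $K_G^*(Y)$ (Theorem~\ref{thm:Y}). The Morse theory of \cite{BTW} is not needed.

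Several ideas come from earlier work. The local normal form is Zung's \cite{Zung}. The orbifold leaf space and its Coxeter group were introduced by Crainic, Fernandes and Mart\'inez Torres \cite{CFM}, and Knop \cite{Knop} used similar families of local root systems for multiplicity free spaces. Our building is a variant of the topological Tits building studied by Kitchloo \cite{Kit}, and its Bruhat cells take over the role of the broken geodesics of Bott and Samelson \cite{BS}. Atiyah and Bott \cite{AB} already considered invariant convex functions in place of the norm-square. The Euler class argument is theirs as well, in the $K$-theoretic form of \cite{HL}, and the splitting by an interval of weights follows the windows of \cite{HaL}.

One would like to remove the remaining hypotheses, but this is impossible. Surjectivity can fail for a non-convex $\Gamma$, even when the leaf space is contractible and the fibres of $\mu$ are connected. It can also fail for twistings of infinite order, even for loop groups. We do not determine exactly which non-convex groupoids satisfy the theorem.

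The paper is organized as follows. Section~\ref{sec:back} recalls the local structure of $\Gamma$ and deduces Corollary~\ref{cor:loop}. Section~\ref{sec:KM} constructs $Y$ and reduces the theorem to it. Section~\ref{sec:compact} computes $K_G^*(Y)$ and completes the proof. Section~\ref{sec:fail} contains the counterexamples. Three general lemmas on equivariant $K$-theory are proved in the Appendix.

\section{Background: quasi-symplectic groupoids and their Hamiltonian spaces}\label{sec:back}

A quasi-symplectic groupoid is a Lie groupoid $\Gamma\rightrightarrows P$ with a weakly non-degenerate multiplicative $2$-form $\omega$ which is closed up to a $3$-form on $P$. A Hamiltonian $\Gamma$-space is a manifold $M$ with an action of $\Gamma$ along a map $\mu:M\to P$ and a compatible $2$-form. See \cite{Xu} for the full definitions; we use them only through the next theorem. Manifolds are second countable, $\Gamma$ is proper, and without loss of generality $P/\Gamma$ is connected.

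\begin{theorem}[{\cite[Corollary 2.6]{Zung}, \cite[Theorem 4.19]{Xu}}]\label{thm:chart}
Through every $p\in P$ there is a transversal $U$ to the orbit which can be identified with an invariant open ball about $0$ in $\operatorname{Lie}(\Gamma_p)^*$, in such a way that $\Gamma|_U=\Gamma_p\ltimes U$. Up to a gauge transformation $\omega\mapsto\omega+t^*\varpi-s^*\varpi$, the $2$-form is that of $T^*\Gamma_p$. If $M$ is a Hamiltonian $\Gamma$-space, then $M_U=\mu^{-1}(U)$ is a symplectic $\Gamma_p$-manifold with moment map $\mu$ in the ordinary sense.
\end{theorem}

We call $U$ a \emph{chart}; thus $[U/\Gamma_p]$ is open in $\fX$. For any $\Gamma$-space $X\to P$ we write $X_U$ for the preimage of $U$. If $T\subset\Gamma_p$ is a maximal torus, we identify $\ft^*$ with the $T$-fixed part of $\operatorname{Lie}(\Gamma_p)^*$ and put $U^T=U\cap\ft^*$.

We recall the leaf space, following \cite{CFM}. Let $\widehat\fX\to\fX$ be the stack of pairs consisting of a point and a maximal torus of its isotropy group. In a chart it is $[U^T/N_{\Gamma_p}(T)]$. Dividing the isotropy groups by these tori gives an orbifold $\fB$, possibly ineffective, with charts $[U^T/(N_{\Gamma_p}(T)/T)]$.

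The form $\omega$ pairs each isotropy Lie algebra with the normal space to the orbit. This pairing is unchanged by gauge transformations and by restriction to transversals. Hence the derivative of a transition map of $\fB$ is the inverse transpose of the corresponding isomorphism of tori, and so is locally constant. Therefore $\fB$ is an integral affine orbifold, and its universal orbifold cover has a developing map to $\ft^*$.

\begin{definition}\label{def:convex}
The groupoid $\Gamma$ is \emph{convex} if the developing map is an isomorphism from the universal cover of $\fB$ onto a convex open set $\Omega\subset\ft^*$.
\end{definition}

\begin{example}\label{ex:convex}
(i) For $G\ltimes\g^*$ we have $\Omega=\ft^*$.

(ii) If $P/\Gamma$ is compact and the linear holonomy of $\fB$ is finite, then $\fB$ is a compact flat Riemannian orbifold. Its universal cover is then Euclidean space \cite[Chapter III.$\mathcal G$]{BH}, so $\Gamma$ is convex. This applies to the conjugation groupoid of a compact group $G$, over each component of $G/\!\operatorname{Ad}G$, because the tori inherit a parallel inner product from $\g$. The components other than that of the identity give twisted conjugation \cite{Mei}.

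(iii) If $B$ is a complete integral affine manifold with lattice $\Lambda\subset T^*B$, then the bundle of tori $T^*B/\Lambda$ is convex. Its linear holonomy may be infinite.

(iv) Consider the unitary form of a Kac--Moody group, with linearly independent simple coroots. The cotangent groupoids of its standard compact Levi subgroups glue along symplectic cross-sections to a proper symplectic groupoid. For this groupoid $\Omega$ is the interior of the Tits cone, which is convex.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:loop}, given Theorem~\ref{thm:main}]
By \cite[Theorem 8.3]{AMM}, $\cM$ is the pull-back of a compact quasi-Hamiltonian space $M\to G$ along $\Hol:L_s\g^*\to G$. Such an $M$ is a Hamiltonian space of the conjugation groupoid \cite{Xu}, which is convex by Example~\ref{ex:convex}(ii). Evaluation of loops at the base point identifies $G_\xi$ with the centralizer of $x=\Hol(\xi)$. The affine space $L_s\g^*$ contracts $G_\xi$-equivariantly to $\xi$, so it is a contractible model at $x$. Finally, $L_sG$-equivariant bundles over $\cM$ descend to $G$-equivariant bundles over $M$.
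\end{proof}

\section{Surjectivity via a Kac--Moody model}\label{sec:KM}

From now on $\Gamma$, $M$, $x$ and $G=\Gamma_x$ are as in Theorem~\ref{thm:main}. Fix a maximal torus $T\subset G$, and normalize the developing map so that $0\in\Omega\subset\ft^*$ lies above $(x,T)$. Then $\fB=[\Omega/\Pi]$, where the discrete group $\Pi$ acts properly by affine maps and the stabilizer of $0$ is $\Pi_0=N_G(T)/T$. Our first step is to lift $\Omega\to\fB$ to $\fX$.

\begin{lemma}\label{lem:sigma}
There is a morphism $\sigma:[\Omega/N_G(T)]\to\fX$ which at $0$ is induced by $N_G(T)\subset G$ and has the following local form. The preimage in $\Omega$ of a chart $U$ at $p$ is a disjoint union of balls, centred at the points $y$ above $p$. For each such $y$ one can identify $T$ with a maximal torus of $\Gamma_p$, and the stabilizer of $y$ in $N_G(T)$ with an open subgroup of $N_{\Gamma_p}(T)$, so that the ball is $y+U^T$ and $\sigma(y+\nu)=\nu$ equivariantly.
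\end{lemma}

\begin{proof}
The map $\widehat\fX\to\fB$ is a gerbe banded by a bundle of tori. Its pull-back to the covering $[\Omega/\Pi_0]$ of $\fB$ has band $\Omega\times T$. Such gerbes are classified by $H^2([\Omega/\Pi_0];\underline T)=H^3_{\Pi_0}(\Omega;\pi_1T)$. Since $\Omega$ contracts equivariantly to $0$, our gerbe is the pull-back of its restriction to $0$, that is, it is $[\Omega/N_G(T)]$. We obtain a covering $[\Omega/N_G(T)]\to\widehat\fX$, and $\sigma$ is its composite with $\widehat\fX\to\fX$.

Every connected covering of $[U^T/N_{\Gamma_p}(T)]$ has the form $[U^T/N']$ with $N'$ an open subgroup. Equivariant principal bundles over a ball are trivial, so an isomorphism of $[U^T/N']$ with a piece of $[\Omega/N_G(T)]$ comes from an isomorphism of groups and an equivariant map of balls. That map is a translation, by the definition of the affine structure.
\end{proof}

Write $\Gamma_y$ for the isotropy group of $\sigma(y)$; it has maximal torus $T$. Each root $\alpha$ of $\Gamma_y$ determines an affine function $a(y')=\langle y'-y,\alpha^\vee\rangle$ and a reflection
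\[
s(y')=y'-a(y')\alpha .
\]
We call $(\alpha,a)$ a \emph{root} and $\Omega\cap\{a=0\}$ its \emph{wall}. The reflection is induced by an element of $\Pi$, so it preserves $\Omega$. The charts show that the set of points $y'$ of the wall at which $\alpha$ is a root of $\Gamma_{y'}$ with coroot $\alpha^\vee$ is open and closed. As the wall is convex, this set is the whole wall.

These reflections form a $\Pi$-invariant set and generate a group $W$ acting properly on $\Omega$. We use the standard theory of such groups \cite[\S4]{Dav}, \cite{Vin71}. A closed chamber $\Delta\ni0$ is a strict fundamental domain. The reflections $s_i$, $i\in S$, in its facets $\Delta_i$ are Coxeter generators; the set $S$ is finite or countable. The stabilizer of $y\in\Delta$ is $W_{I(y)}$, where $I(y)=\{i:y\in\Delta_i\}$. For a reflection $s$, we have $sw<w$ exactly when its wall separates $\Delta$ from $w\Delta$. Every reflection of $W$ comes from a root, since a conjugation-invariant generating set of reflections of a Coxeter group contains all of them.

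Let $(\alpha_i,a_i)$ be the root with wall containing $\Delta_i$ and with $a_i\ge0$ on $\Delta$. The $\alpha_i$ with $i\in I(y)$ are simple roots of $\Gamma_y$. The following is a case of Vinberg's conditions \cite{Vin71}.

\begin{lemma}
The integers $A_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ form a generalized Cartan matrix with Weyl group $W$.
\end{lemma}

\begin{proof}
Let $i\ne j$. The function $a_i\circ s_j=a_i-A_{ij}a_j$ defines a wall, so it has constant sign on the interior of $\Delta$. It is positive at interior points of $\Delta_j$, so the sign is positive. Evaluating at an interior point of $\Delta_i$ gives $A_{ij}\le0$.

If $A_{ij}=0$, then $s_js_is_j$ and $s_i$ have the same wall, and by properness they are equal. Hence $s_j\alpha_i=\alpha_i$, that is, $A_{ji}=0$.

On the plane spanned by $a_i$ and $a_j$, the order of $s_is_j$ is $2,3,4,6$ or $\infty$ according as $A_{ij}A_{ji}$ is $0,1,2,3$ or at least $4$. In the first four cases $\alpha_i,\alpha_j$ span a complement to $\{a_i=a_j=0\}$, so the order in $W$ is the same.
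\end{proof}

We now assemble the isotropy groups into one group. Let $N\subset N_G(T)$ be the stabilizer of $\Delta$, and $N_y\subset N$ the stabilizer of $y$. The group $N$ permutes $S$. Put $\tW=W\rtimes(N/T)$ and $J=I(0)$.

For $y\in\Delta_i$, consider the homomorphisms $SU(2)\to\Gamma_y$ onto the root subgroup of $\alpha_i$ which restrict to $\alpha_i^\vee$ on the diagonal circle. They form a principal circle bundle over $\Delta_i$, and $N$ acts on the disjoint union of these bundles. As $\Delta_i$ is convex, it is equivariantly contractible for the stabilizer of $i$ in $N$. We can therefore choose continuous sections $\varphi_{i,y}$ such that
\begin{equation}\label{eq:pin}
n\,\varphi_{i,y}(u)\,n^{-1}=\varphi_{ni,ny}\bigl(d_i(n)\,u\,d_i(n)^{-1}\bigr),\qquad n\in N,
\end{equation}
where $d_i(n)\in\diag(U(1),1)$ does not depend on $y$.

Let $\cG^{sc}$ be the unitary form of the simply connected Kac--Moody group of $(A_{ij})$. It is generated by subgroups $\varphi_i(SU(2))$, and we denote its standard torus by $T^{sc}$. With the Kac--Peterson topology it is a Hausdorff topological group and the direct limit of a sequence of compact subsets \cite{KP,GGH}. If $S$ is infinite, we take the direct limit over its finite subsets.

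Formula \eqref{eq:pin}, with $\varphi_i$ in place of $\varphi_{i,y}$, defines an action of $N$ on $\cG^{sc}$ by diagram and diagonal automorphisms. The coroots define an $N$-equivariant homomorphism $T^{sc}\to T$, $t\mapsto\bar t$, and $\bar t$ acts on $\cG^{sc}$ as conjugation by $t$. So we may define
\[
\cG=(\cG^{sc}\rtimes N)/\{(t,\bar t^{-1}):t\in T^{sc}\}.
\]
For $I\subset S$ let $\cG_I$ be generated by $T$ and the $\varphi_i(SU(2))$, $i\in I$, and write $\cG^\circ=\cG_S$. Then $\cG=\cG^\circ N$ and $\cG^\circ\cap N=T$. For $y\in\Delta$ put
\[
H_y=\cG_{I(y)}N_y .
\]
By the Serre presentation and \eqref{eq:pin}, sending $\varphi_i$ to $\varphi_{i,y}$ identifies $H_y$ with the open subgroup $\Gamma_y^\circ N_y$ of $\Gamma_y$. For $y=0$ this subgroup is all of $G$. Thus $G=\cG_JN\subset\cG$.

Let $X$ be a Hausdorff $\Gamma$-space. Its pull-back $X_\Delta$ along $\sigma$ is an $N$-space over $\Delta$, and $\Gamma_y$ acts on the fibre over $y$. Define the $\cG$-space
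\[
\cG[X]=(\cG\times X_\Delta)/\sim,
\]
where $(kh,m)\sim(k,hm)$ if $h\in N$, or if $m$ lies over $y$ and $h\in\cG_{I(y)}$.

\begin{lemma}\label{lem:local}
The part of $\cG[X]$ lying over a chart $U$ at $p$ is, naturally in $X$,
\[
\coprod_y\ \cG\times_{H_y}X_U ,
\]
where $y$ runs through representatives of the $N$-orbits of points of $\Delta$ above $p$.
\end{lemma}

\begin{proof}
Fix $y$ and use Lemma~\ref{lem:sigma}. The chamber meets $y+U^T$ in $y+U_+$, where $U_+$ is the dominant part of $U^T$. On the $i$-th face of $U_+$, the homomorphism $\varphi_{i,y+\nu}$ differs from $\varphi_{i,y}$ by conjugation with $\diag(e^{\sqrt{-1}\theta_i(\nu)},1)$, where $\theta_i$ is continuous and $\theta_i(0)=0$. By \eqref{eq:pin} we have $\theta_{ni}(n\nu)=\theta_i(\nu)$ for $n\in N_y$.

The $\alpha_i$, $i\in I(y)$, are linearly independent. By extension and averaging, there is therefore a continuous $N_y$-equivariant map $\xi:U_+\to\ft$ with $\xi(0)=0$ such that $\exp\xi$ acts on the $i$-th root space by $e^{\sqrt{-1}\theta_i}$ along the $i$-th face. After changing the identification of Lemma~\ref{lem:sigma} by $\exp\xi$, we have $\varphi_{i,y+\nu}=\varphi_{i,y}$.

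Now $X_\Delta$ is identified over $y+U_+$ with the part $X_+$ of $X_U$ over $U_+$. The subgroup $\cG_{I(y+\nu)}$ is the stabilizer of $\nu$ in $\cG_{I(y)}$, and it acts by restriction of the action on $X_U$. The action map $\cG_{I(y)}\times X_+\to X_U$ is a proper surjection. Hence $\cG\times X_+\to\cG\times_{H_y}X_U$ is a quotient map, and its fibres are the equivalence classes of $\sim$.
\end{proof}

Put
\[
Y=\cG[M],\qquad \cT=\cG[P]=(\cG\times\Delta)/\sim .
\]
These are Hausdorff $\cG$-spaces, and the moment map induces $\mu:Y\to\cT$. The building $\cT$ contains $\Omega$, by $wy\mapsto[\dot w,y]$ for $y\in\Delta$, where $\dot w\in\cG^\circ$ represents $w\in W$. The stabilizer of $0\in\cT$ is $G$, and the fibre of $\mu$ over $0$ is $Z$. We can now reduce the main theorem to a statement about $Y$.

\begin{proposition}\label{prop:compare}
For every contractible model at $x$ there is a $G$-map $r:\cM\to Y$ whose restriction to $Z$ is $G$-homotopic to the inclusion $Z\subset Y$.
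\end{proposition}

\begin{proof}
Let $Q=\cA\times_\fX P$. This is a principal $\Gamma$-bundle over $\cA$ with a commuting action of $G$. Give $E=\cG[Q]$ the diagonal $G$-action. By Lemma~\ref{lem:local}, over a chart $U$ the projection $E\to\cA$ is a fibre bundle associated with the $G$-equivariant principal $\Gamma_p$-bundle $Q_U$. The groups $G$ and $\Gamma_p$ are compact Lie groups, so these bundles are equivariantly locally trivial \cite{Las}. As $\cA$ is metrizable, $E\to\cA$ is a $G$-fibration, by the equivariant form of Hurewicz's local-to-global theorem.

The fibre $Q_o$ is the space of arrows starting at $x$. The identity arrow gives a $G$-fixed point $e=[1,1_x]\in E_o$. Lifting the contraction of $\cA$, starting from the constant map to $e$, we obtain an equivariant section $\varsigma:\cA\to E$. The point $\varsigma(o)$ is joined to $e$ by a path of fixed points in $E_o$.

Lemma~\ref{lem:local} also gives $E\times_\cA\cM=\cG[Q\times_PM]$. Projection to $M$ induces a $G$-map $E\times_\cA\cM\to Y$, which is the inclusion on $\{e\}\times Z$. Let $r$ be its composite with the map $\cM\to E\times_\cA\cM$ defined by $\varsigma$.
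\end{proof}

\section{Surjectivity via compact approximations}\label{sec:compact}

In this section we compute $K_G^*(Y)$. We begin with the function which replaces the norm-square.

\begin{lemma}\label{lem:f}
There is a smooth proper function $f:\Omega\to[0,\infty)$ with positive definite Hessian and $f(0)=0$, such that $f\circ w-f$ is affine for all $w\in\tW$. It has the following properties.
\begin{enumerate}
\item It is invariant under the stabilizer of $0$ in $\tW$.
\item Let $(\alpha,a)$ be a root with $a\ge0$ on $\Delta$, and let $s$ be its reflection. Then $f\circ s-f=\kappa a$, where $\kappa>0$ if $a(0)>0$, and $\kappa=0$ if $a(0)=0$.
\item If $y\in\Delta$ and $v\le w$ in the Bruhat order, then $f(vy)\le f(wy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a norm on $\ft^*$ invariant under the finite group $N/T$. Let $N/T$ act on $\ft^*\times\R$ through the first factor, and put
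\[
s_i(y,r)=(y,r)+a_i(y)\,(-\alpha_i,\|\alpha_i\|).
\]
If $s_is_j$ has finite order in $W$, then $\alpha_i$ and $\alpha_j$ are independent, so some linear form $\lambda$ takes the values $\|\alpha_i\|$ and $\|\alpha_j\|$ on them. Both involutions preserve $r+\lambda(y)$, so they satisfy the Coxeter relation. We obtain an action of $\tW$ by volume-preserving affine maps which commute with translation in $r$.

Let $\mathsf C$ be the convex cone $\{r\ge\|y\|\}$. If $y\in\Delta$ and $s_iw>w$, then $a_i(wy)\ge0$, so $s_iw(y,r)-w(y,r)\in\mathsf C$. By induction on length, the orbit of any point of $\mathsf C\cap(\Delta\times\R)$ lies in $\mathsf C$. Therefore the interior $\widehat\Omega$ of
\[
(\Omega\times\R)\cap\bigcap_{w\in\tW}w\mathsf C
\]
is an invariant convex open set which projects onto $\Omega$ and contains no line.

A convex open set containing no line carries a smooth function which has positive definite Hessian, tends to $+\infty$ at the boundary, and is invariant under all volume-preserving affine automorphisms. One takes the logarithm of the characteristic function of the cone over the set \cite{Vin63}. Subtract from this function on $\widehat\Omega$ its tangent plane at a point $(0,r_0)$, and call the result $\hat f$. It is convex, tends to $+\infty$ at the boundary and has a unique minimum, so it is proper. Moreover $\hat f\circ w-\hat f$ is affine and independent of $r$.

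Put $f(y)=\min_r\hat f(y,r)$. This is smooth by the implicit function theorem, and its Hessian is a Schur complement of that of $\hat f$. So $f$ has the properties in the first sentence of the lemma.

If $w0=0$, then $f\circ w-f$ vanishes to first order at $0$, which proves (1). In (2), $f\circ s-f$ vanishes on the wall and has the value $f(s0)$ at $0$, which is positive unless $s0=0$. Statement (3) follows from (2).
\end{proof}

For $z\in\Omega\subset\cT$, let $G_z\supset T$ be its stabilizer in $G$. Let $C_z\subset Y$ be the compact set of points of $\mu^{-1}(z)$ fixed by the one-parameter group generated by $df_z\in\ft$. We call $z$ \emph{critical}, and $f(z)$ a \emph{critical value}, if $C_z\ne\emptyset$. Note that $C_0=Z$.

\begin{theorem}\label{thm:Y}
There is an additive isomorphism
\[
K_G^*(Y)\cong\prod_z K_{G_z}^*(C_z),
\]
where $z$ runs through representatives of the $N_G(T)$-orbits of critical points, under which restriction to $Z$ is the projection to the factor $z=0$.
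\end{theorem}

We use the following facts about the flag variety $\cG^\circ/T$; see \cite{KP}, \cite[Chapters 6 and 7]{Kum}, \cite[\S3]{Kit}. The group $\cG^\circ$ is the disjoint union of the preimages $B_w$ of the Schubert cells. Each $B_w$ has compact closure $\bigcup_{v\le w}B_v$, and a compact set meets only finitely many of them. We have $B_{s_i}B_w\subset B_w\cup B_{s_iw}$, and similarly on the right. If $\ell(vw)=\ell(v)+\ell(w)$, then multiplication $B_v\times_TB_w\to B_{vw}$ is bijective. Finally, let $W_I$ be finite and let $w$ be shortest in $wW_I$. Then $u\mapsto\exp(u)\dot w$ identifies the cell $B_w\cG_I/\cG_I$ with the sum $V_w$ of the root spaces of the positive roots made negative by $w^{-1}$.

Every point of $Y$ can be written $[k,m]$ with $k\in B_w$ and $m$ over some $y\in\Delta$. Put
\[
\rho[k,m]=wy\in\Omega,\qquad F=f\circ\rho .
\]
The rules for multiplying cells show that $\rho$ is well defined. Together with Lemma~\ref{lem:f}(1), they show that $F$ is $G$-invariant. It need not be continuous. On the other hand, a continuous $\tW$-invariant function $\psi$ on $\Omega$ pulls back by $\rho$ to a continuous $\cG$-invariant function on $Y$, which we also call $\psi$. For bounded $\psi$, put
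\[
Y(\psi)=\{F\le\psi\}.
\]
By Lemma~\ref{lem:f}(3), this is the union of the images of the sets $\overline{B_w}\times\{m:f(wy)\le\psi(y)\}$, where $m$ lies over $y$. Since $f$ and $\mu$ are proper, these sets are compact and only finitely many are non-empty. So $Y(\psi)$ is compact. Moreover $\cG\times M_\Delta$ is a direct limit of compact subsets, on each of which $F$ is bounded. Hence $Y$ is the direct limit of the $Y(c)$, $c\in\R$.

We now describe $F$ in a chart. Fix $y\in\Delta$ and a chart $U$ at $\sigma(y)$, and write
\[
I=I(y),\qquad H=H_y,\qquad X=M_U .
\]
Then $\cG\times_HX$ is an open subset of $Y$, and $\mu:X\to U\subset\h^*$ is a proper moment map. Each $N_G(T)$-orbit in $\tW y$ contains a point $z=wy$ with $w\in W$ shortest in $W_JwW_I$. For such a $w$ put
\[
\beta=d(f\circ w)_y\in\ft,\qquad F_w(m)=F[\dot w,m]\quad(m\in X).
\]
By Lemma~\ref{lem:f}(2), $-\beta$ is dominant for $H$.

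\begin{lemma}\label{lem:strata}
The space $\cG\times_HX$ is the disjoint union of the $G$-invariant strata $\Sigma_z=(GB_wH)\times_HX$, one for each $N_G(T)$-orbit in $\tW y$. The closure of $\Sigma_z$ in $\cG\times_HX$ meets, besides $\Sigma_z$, only strata with shorter $w$. The subgroup $L=\dot w^{-1}G_z\dot w$ of $H$ fixes $\beta$, and
\[
\Sigma_z\cong G\times_L(V_w\times X),\qquad [1,0,m]\leftrightarrow[\dot w,m].
\]
Here $L$ acts on $G$ and linearly on $V_w$ through $G_z$, and $\beta$ has no zero weight on $V_w$. Under this identification $F$ is the function $F_w$ of the last factor.
\end{lemma}

\begin{proof}
The first two assertions follow from the Bruhat decomposition. Since $w$ is shortest in its double coset, there are subsets $I'\subset I$ and $J'\subset J$ with $W_J\cap wW_Iw^{-1}=W_{J'}=wW_{I'}w^{-1}$, and $w$ maps the simple roots of $I'$ to those of $J'$. Let $N_w\subset N_y$ consist of the elements whose image in $\tW$ commutes with $w$. Put
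\[
L=\cG_{I'}N_w,\qquad L'=\cG_{J'}N_w=\dot wL\dot w^{-1}.
\]
The function $f\circ w$ is invariant under $W_{I'}$ and $N_w$, so $L$ fixes $\beta$. The group $L'$ preserves $V_w$: adding or subtracting a simple root of $J'$ takes a root occurring in $V_w$ to another such root, whenever the result is a root. So the cell $O=B_wH/H$ is $L'$-equivariantly homeomorphic to $V_w$.

The orbit $\cG_JO$ is the disjoint union of the cells of the elements $vw$, where $v\in W_J$ is shortest in $vW_{J'}$, and for these $\ell(vw)=\ell(v)+\ell(w)$. Hence $\cG_J\times_{\cG_{J'}}O\to\cG_JO$ is bijective. An element $n\in N$ moves $\cG_JO$ off itself unless $n\in N_y$ and $n$ preserves $W_JwW_I$. By uniqueness of the shortest element, this means $n\in N_w$. So $G\times_{L'}O\to GO$ is bijective. It is also proper, since $G$ is compact and $O$ is closed in $GO$, and so it is a homeomorphism. In particular $L'=G_z$.

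The set $B_wL$ is invariant under left multiplication by $L'$, because $\cG_{J'}B_w=B_w\cG_{I'}$. It is an $L'$-equivariant principal $L$-bundle over $O\cong V_w$, and is therefore isomorphic to $V_w\times\dot wL$. This gives
\[
\Sigma_z=G\times_{L'}(B_wL\times_LX)\cong G\times_L(V_w\times X).
\]
Write $m\in X$ as $hm_+$, with $h\in B_v$, $v\in W_I$ and $\mu(m_+)=\nu_+$ dominant. For $k\in B_w$ we have $kh\in B_{wv}$, and so
\begin{equation}\label{eq:Fw}
F[k,m]=f\bigl(w(y+v\nu_+)\bigr)=F_w(m).
\end{equation}
As $F$ is $G$-invariant, $F_w$ is $L$-invariant. So $F[k,m]=F_w(m)$ for all $k\in B_wL$.

Finally, let $\gamma$ be a root occurring in $V_w$, with reflection $s$. Its wall separates $\Delta$ from $w\Delta$, and by minimality of $w$ it contains neither $0$ nor $z$. By Lemma~\ref{lem:f}(2), $f(sz)<f(z)$. Convexity gives $df_z(z-sz)>0$. Since $z-sz$ is a multiple of $\gamma$, we have $\langle\gamma,df_z\rangle\ne0$. The element $df_z$ corresponds to $\beta$ under conjugation by $\dot w$.
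\end{proof}

Next we replace $F_w$ by a smooth function. For $\nu\in U^T$ put $\phi(\nu)=f(y+\nu)-f(y)-df_y(\nu)$. Since $f$ is invariant up to affine functions, $\phi$ is invariant under the stabilizer of $y$ in $\tW$, and
\[
f(w(y+\nu))=f(z)+\langle\nu,\beta\rangle+\phi(\nu).
\]
A smooth Weyl invariant function on $U^T$ extends uniquely to a smooth invariant function on $U$ \cite{Dad}. Thus $\phi$ extends to a smooth $H$-invariant function on $U$, positive except at $0$. For the same reason, smooth $\tW$-invariant functions on $\Omega$ give smooth functions on $X$. Define the $L$-invariant function
\[
g=f(z)+\langle\mu,\beta\rangle+\phi\circ\mu:X\to\R ,
\]
and put $C=\mu^{-1}(0)\cap X^\beta$. The map $m\mapsto[\dot w,m]$ identifies $C$ with $C_z$.

\begin{lemma}\label{lem:g}
\begin{enumerate}
\item Let $X_0\subset X$ be the preimage of a compact $H$-invariant subset of $U$, and let $\psi$ be bounded, continuous and $\tW$-invariant. Then $X_0\cap\{F_w\le\psi\}$ is a closed subset of $X_0\cap\{g\le\psi\}$, and the inclusion is an isomorphism in $K_L^*$.
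\item If $m$ is a critical point of $g$, then $\mu(m)$ is conjugate to some $\nu\in U^T$ such that $w(y+\nu)$ is critical and $g(m)=f(w(y+\nu))$. The critical points of $g$ in $\mu^{-1}(0)$ form the set $C$.
\item Near $C$, the normal bundle of $X^\beta$ splits equivariantly as $E^+\oplus E^-$, and there is an equivariant tubular neighbourhood in which
\[
g=f(z)+q+|u_+|^2-|u_-|^2 .
\]
Here $u_\pm\in E^\pm$, and $q\ge0$ is a smooth function on $X^\beta$ with zero set $C$.
\item The critical points of $\Omega$ form a closed discrete set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first set is closed because $Y(\psi)$ is closed. Let $\mathcal O\subset U$ be an $H$-orbit, with its Kirillov--Kostant K\"ahler metric, and consider the downward gradient flow of $\langle\cdot,\beta\rangle$ on $\mathcal O$. Since $-\beta$ is dominant, the backward limit of a point of $B_v\nu_+$ lies in the critical manifold through $v\nu_+$ \cite[\S4]{Ati}. An invariant connection on $H\to H/H_\nu=\mathcal O$ lifts this flow $L$-equivariantly to $\mu^{-1}(\mathcal O)=H\times_{H_\nu}\mu^{-1}(\nu)$.

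By \eqref{eq:Fw}, $F_w(m)$ is the supremum of $g$ along the backward trajectory of $m$. As $\psi$ is constant on $\mu^{-1}(\mathcal O)$, the set $\{F_w\le\psi\}$ is the attractor of $\{g\le\psi\}$ over $\mathcal O$. By Lemma~\ref{lem:attr} the inclusion is an isomorphism in $K_L^*$ over each orbit. Now apply Lemma~\ref{lem:fibre} to the composite of $\mu$ with a finite set of generating $H$-invariant polynomials.

(2) Put $\nu=\mu(m)$ and $\zeta=\beta+d\phi_\nu\in\h$. Then $dg_m=d\langle\mu,\zeta\rangle_m$, so $m$ is critical if and only if $\zeta$ fixes $m$. For $\nu=0$ this means $m\in C$. In general, if $\zeta$ fixes $m$, then it fixes $\nu$. So does $d\phi_\nu$, because $\phi$ is invariant, and hence so does $\beta$. The identity component of the centralizer of $\beta$ preserves $g$, and we may use it to move $\nu$ into $\ft^*$. Then $\zeta=d(f\circ w)_{y+\nu}$, so $[\dot w,m]\in C_{w(y+\nu)}$.

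(3) Let $m\in C$, and let $\omega$ be the symplectic form of $X$. The Hessian of $g$ at $m$ is
\[
(u,u')\longmapsto\omega(\beta\cdot u+\xi_X(m),u'),\qquad \xi=\phi''_0(d\mu(u))\in\h .
\]
By invariance, $T_mX^\beta$ is orthogonal for this form to the complementary subspace $\beta\cdot T_mX$. So a null vector $u$ of the restriction to that subspace satisfies $\beta\cdot u=-\xi_X(m)$. The tangent space to the $H$-orbit is $\beta$-invariant, and $\beta$ is invertible on $\beta\cdot T_mX$. Hence $u$ is tangent to the orbit. Since $\mu(m)=0$, we get $d\mu(u)=0$, so $\xi=0$ and $u=0$.

Thus near $C$ the Hessian is non-degenerate normal to $X^\beta$. The normal derivative of $g$ vanishes along $X^\beta$, by invariance. The equivariant Morse lemma with parameters now gives the stated form, with $q=g|_{X^\beta}-f(z)$. The function $\langle\mu,\beta\rangle$ is locally constant on $X^\beta$, so $q=\phi\circ\mu$ near $C$.

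(4) Suppose that critical points converge to a point of $\Omega$. After applying an element of $N_G(T)$, we may take the limit to be $z$ and write the points as $w(y+\nu_n)$. Choose $m_n\in X$ with $\mu(m_n)=\nu_n$, fixed by $\zeta_n=d(f\circ w)_{y+\nu_n}$. By properness we may assume $m_n\to m$, and then $m$ is fixed by $\beta=\lim\zeta_n$.

By the slice theorem for $T$, we may further assume that all $m_n$ have the same isotropy algebra $\mathfrak s\subset\ft$ and lie in the component of $X^{\mathfrak s}$ through $m$. Then $\nu_n$ annihilates $\mathfrak s$, while $\zeta_n$ and $\beta$ lie in $\mathfrak s$. So $\langle\nu_n,\zeta_n-\beta\rangle=0$, and strict convexity gives $\nu_n=0$.
\end{proof}

We can now compare neighbouring approximations.

\begin{proposition}\label{prop:step}
For each $c\in\R$ there is an $\varepsilon>0$ with the following property. If $c_-<c_+$ are non-critical values in $(c-\varepsilon,c+\varepsilon)$, then there is a split exact sequence
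\[
0\to\bigoplus_{c_-<f(z)<c_+}K^*_{G_z}(C_z)\to K_G^*(Y(c_+))\to K_G^*(Y(c_-))\to0 ,
\]
the sum being over $N_G(T)$-orbits of critical points. If $c_-<c=0<c_+$, then the restriction $K_G^*(Y(c_+))\to K_G^*(Z)$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:g}(4), each sublevel set of $f$ contains finitely many critical points. We take $\varepsilon<1$ so small that no number other than $c$ in $[c-\varepsilon,c+\varepsilon]$ is a critical value. It will be decreased finitely many more times.

\emph{Step 1: reduction to one stratum.} Choose points $y_1,\dots,y_n\in\Delta$, charts $U_j$ at $\sigma(y_j)$, and smooth $\tW$-invariant functions $\chi_j\ge0$ on $\Omega$ such that:
\begin{itemize}
\item $\chi_j$ is supported in the translates of a compact subset of $y_j+U_j^T$;
\item $\sum\chi_j\le1$, with equality on $\{f\le c+1\}$;
\item each critical point of level $c$ lies in some $\tW y_j$, and $\chi_j=1$ near it.
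\end{itemize}
Put $\psi_j=c_-+(c_+-c_-)(\chi_1+\dots+\chi_j)$. The sets $Y(\psi_j)$ increase from $Y(c_-)$ to $Y(c_+)$.

Fix $j$, write $\psi=\psi_{j-1}$ and $\psi'=\psi_j$, and use the notation above for the chart $U_j$. Let $X_0\subset X$ be the compact set lying over the support of $\chi_j$. The difference $Y(\psi')\setminus Y(\psi)$ lies in $\cG\times_HX_0$. It meets only strata which meet $Y(c+1)$, and these are finite in number. Add its intersections with the strata one at a time, in order of increasing length of $w$. By Lemma~\ref{lem:strata}, each step is an inclusion of compact $G$-spaces $A\subset A'$ with
\[
A'\setminus A\cong G\times_L\bigl(V_w\times\{\psi<F_w\le\psi'\}\bigr).
\]
Put $D=X_0\cap\{\psi\le g\le\psi'\}$ and $D_-=D\cap\{g=\psi\}$. Excision, the Thom isomorphism for $V_w$, and Lemma~\ref{lem:g}(1) for $\psi$ and $\psi'$ give
\begin{equation}\label{eq:rel}
K_G^*(A',A)\cong K_L^*(D,D_-).
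\end{equation}

\emph{Step 2: the relative group.} By Lemma~\ref{lem:g}(2) and the choice of the $\chi_j$, the critical set of $g$ in $X_0\cap\{|g-c|\le\varepsilon\}$ is $C$ if $f(z)=c$, and is empty otherwise. When it is non-empty, $\psi=c_-$ and $\psi'=c_+$ on a neighbourhood of $C$ which does not depend on $\varepsilon$.

Choose an $L$-invariant metric on $X$ which, in the coordinates of Lemma~\ref{lem:g}(3), is built from a metric on $X^\beta$ and metric connections on $E^\pm$. Outside the neighbourhood just mentioned, $|dg|$ has a positive lower bound on $X_0\cap\{|g-c|\le\varepsilon\}$, while $d\psi$ and $d\psi'$ are $O(\varepsilon)$. So for small $\varepsilon$, the vector field $-\nabla g$ strictly decreases both $g-\psi$ and $g-\psi'$ at every non-critical point of $D$. Its trajectories can therefore leave $D$ only through $D_-$, and they do so transversally. Stopping them on $D_-$ defines an equivariant semiflow on $D$.

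The attractor of this semiflow consists of $D_-$ and the points with a complete backward trajectory in $D\setminus D_-$. Such a trajectory accumulates on critical points of $g$. If $D$ contains no critical point, Lemma~\ref{lem:attr} shows that the group \eqref{eq:rel} vanishes.

Otherwise $c_-<f(z)=c<c_+$, and the trajectory accumulates on $C$. Near $C$, the functions $q$ and $|u_+|$ do not decrease in backward time, so they vanish along the trajectory. Hence, for small $\varepsilon$, the attractor is the union of $D_-$ and the disc bundle of radius $\sqrt{c-c_-}$ in $E^-|_C$, and these meet in the sphere bundle. The element $\beta$ is central in $L$ and acts invertibly on $E^-$, so polar decomposition gives $E^-$ an invariant complex structure. By Lemma~\ref{lem:attr} and the Thom isomorphism,
\[
K_G^*(A',A)\cong K_L^*(C)=K^*_{G_z}(C_z).
\]

\emph{Step 3: the splitting.} In the last case $A'\setminus A$ contains $G\times_LC$, since $F_w=g=c$ on $C$. Apart from the two Thom isomorphisms, all our identifications are restrictions to subspaces containing $C$. So the composite
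\[
K_L^*(C)\cong K_G^*(A',A)\to K_G^*(A')\to K_L^*(C)
\]
is multiplication by the Euler class of $V_w\oplus E^-|_C$. The closure of $\exp(\R\beta)$ is a central torus of $L$. It fixes $C$ and has no zero weight on this bundle, so the same is true of a generic circle subgroup. By Lemma~\ref{lem:euler} the composite is split injective. If $\beta=0$, then $z=0$, the bundle is zero and the composite is the identity.

In all cases $K_G^*(A',A)\to K_G^*(A')$ is split injective, so the long exact sequence of $(A',A)$ breaks into split short exact sequences. Each orbit of critical points with $c_-<f(z)<c_+$ occurs in exactly one step, and this proves the first assertion. If $c_-<c=0<c_+$, then $Y(c_-)$ is empty and only the step with $z=0$ contributes. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
By compactness of closed intervals, there are non-critical values $c_0<0<c_1<c_2<\cdots$ tending to infinity such that Proposition~\ref{prop:step} applies to each consecutive pair, with $c=0$ for the first. So $K_G^*(Y(c_1))\cong K_G^*(Z)$, and the maps in the tower $K_G^*(Y(c_n))$ are split surjections with the stated kernels.

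We take $\Fred(\mathcal H_G)$ to consist of the Fredholm operators on which $G$ acts norm-continuously \cite{AS}. It is an open subset of a Banach $G$-space, and hence an equivariant neighbourhood extensor for compact pairs. So the spaces of $G$-maps from the $Y(c_n)$ to it form a tower of Serre fibrations, whose limit is the space of $G$-maps from $Y$. The $\varprojlim^1$ term in the Milnor sequence vanishes by surjectivity. Thus $K_G^*(Y)=\varprojlim K_G^*(Y(c_n))$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:Y}, the restriction $K_G^*(Y)\to K_G^*(Z)$ has an additive right inverse. Its composite with the map $r^*$ of Proposition~\ref{prop:compare} is a right inverse of $K_G^*(\cM)\to K_G^*(Z)$.

Now let $R\to M$ be a $\Gamma$-equivariant principal $PU(n)$-bundle. It induces bundles over $\cM$ and $Y$, which we also denote by $R$. The $R$-twisted $K$-theory of a $G$-space $A$ over which $R$ is defined is a natural summand of $K^*_{G\times SU(n)}(R|_A)$, namely the summand on which the centre of $SU(n)$ acts by the standard character. It is therefore enough to repeat the proof with $K^*_{L\times SU(n)}(R|_A)$ in place of $K_L^*(A)$, and likewise for $G$.

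The constructions of Lemmas~\ref{lem:local} and~\ref{lem:strata} and of Proposition~\ref{prop:compare} are natural in the $\Gamma$-space, so they apply to $R$. Homotopies lift to $R$, so Lemmas~\ref{lem:attr} and~\ref{lem:fibre} hold for the new theory with the same proofs.

It remains to check Step 3. The central circle of $L$ fixes $C$, and so it acts on the fibre through $b\in R|_C$ by a homomorphism $\lambda_b:S^1\to PU(n)$. The homomorphism $t\mapsto\lambda_b(t^n)$ lifts uniquely to $SU(n)$. Together with $t\mapsto t^n\in L$, this lift defines a circle in the stabilizer of $b$ in $L\times SU(n)$, depending continuously and equivariantly on $b$. This circle has no zero weight on the pull-back of $V_w\oplus E^-$. So Lemma~\ref{lem:euler} applies.
\end{proof}

\section{Two counterexamples}\label{sec:fail}

We show that the two restrictions in Theorem~\ref{thm:main} cannot be dropped.

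\begin{proposition}
There is a proper symplectic groupoid whose leaf space is a contractible open subset of $\R^3$, and a Hamiltonian space with proper moment map and connected fibres, for which the Kirwan map onto a free quotient is not surjective.
\end{proposition}

\begin{proof}
Let $P=\R^3\setminus\{(0,0,t):t\ge-1\}$, which is star-shaped about $(0,0,-2)$. Let $\Gamma=T^3\ltimes P\subset T^*T^3$. The standard action of $T^3$ on $T^*T^2\times\C$ has the proper moment map $(p_1,p_2,|u|^2/2)$. The preimage of $P$ is $M_0=T^2\times(\R^2\setminus0)\times\C$.

Let $M\to M_0$ be the flat bundle whose fibre is the symplectic torus $\Sigma=\R^2/\Z^2$ and whose monodromy around the puncture is $-1$. Then $M$ is a Hamiltonian $\Gamma$-space, and $\mu:M\to P$ is proper with connected fibres. Take $x=(1,0,1)$ and the contractible model $\cA=P$, so that $\cM=M$. The torus acts freely on $\mu^{-1}(x)$, with quotient $\Sigma$.

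Transport around the circle $\{(\cos\theta,\sin\theta,1)\}$ shows that every class in the image of the Kirwan map is invariant under the monodromy. The monodromy acts on $K^1(\Sigma)=\Z^2$ by $-1$. So the Kirwan map is zero in odd degree.
\end{proof}

\begin{proposition}
For the loop group of $G=U(1)$ there is a Hamiltonian space with proper moment map, and a twisting of infinite order, for which the twisted Kirwan map is not surjective.
\end{proposition}

\begin{proof}
Let $G$ rotate the second factor of $M=T^2\times S^2$, and let the group-valued moment map be the exponential of a small multiple of the height. Then $\cM=\Z\times M$, and $Z$ is the product of $T^2$ with the equator. Twist by $\tau=\theta u\in H^3_G(M;\Z)$, where $\theta\in H^1(T^2;\Z)$ is primitive and $u$ generates $H^2(BG;\Z)$.

The class $u$ vanishes on $Z$, so the twisted $K$-theory of $Z$ is $K^*(T^2)$, of total rank $4$. The Kirwan map factors through the product of $T^2$ with a hemisphere, which retracts to $T^2$ with the trivial action. For the circle carrying $\theta$, the Mayer--Vietoris sequence identifies the twisted groups with the kernel and cokernel of $1-t$ on $R(G)=\Z[t^{\pm1}]$. These have total rank $1$. The twisted equivariant $K$-theory of $T^2$ therefore has total rank $2$, and it cannot map onto that of $Z$.
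\end{proof}

\appendix
\section{Some equivariant $K$-theory}

Here $L$ is a compact Lie group and all spaces are compact Hausdorff $L$-spaces. We use the continuity of $K$-theory \cite{Seg}: the $K$-theory of a decreasing intersection of compact spaces is the direct limit of their $K$-theories. The three lemmas are versions of familiar arguments; compare \cite{HL}, \cite{Seg} and \cite{AB,HaL} respectively.

\begin{lemma}\label{lem:attr}
Let $\Phi_t$, $t\ge0$, be an equivariant semiflow on $A$. Then restriction to the attractor $\bigcap_t\Phi_t(A)$ is an isomorphism in $K_L^*$.
\end{lemma}

\begin{proof}
The semiflow preserves $\Phi_t(A)$. Hence the inclusion $\Phi_t(A)\subset A$ is an equivariant homotopy equivalence, with homotopy inverse $\Phi_t$. Now use continuity.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $A\subset A'$ be closed and invariant, and let $\pi:A'\to\R^n$ be continuous and invariant. If $K_L^*(\pi^{-1}(b),\pi^{-1}(b)\cap A)=0$ for all $b\in\R^n$, then $K_L^*(A',A)=0$.
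\end{lemma}

\begin{proof}
For a closed box $B\subset\R^n$, put $h(B)=K_L^*(\pi^{-1}B,\pi^{-1}B\cap A)$. We show that $h(B)=0$ by induction on $\dim B$, the case of a point being the hypothesis. If $B$ is cut into two halves, the Mayer--Vietoris sequence and the inductive hypothesis show that $h(B)$ is the direct sum of the groups of the halves. A non-zero class would therefore stay non-zero on a nested sequence of boxes shrinking to a point. This contradicts continuity.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $E$ be an equivariant complex vector bundle over $C$. Suppose given homomorphisms $S^1\to L_m$, depending continuously and equivariantly on $m\in C$, which have no zero weight on the fibres $E_m$. Then multiplication by the Euler class $e=\sum(-1)^k\Lambda^kE^*$ is a split injection of $K_L^*(C)$ into itself.
\end{lemma}

\begin{proof}
Every equivariant vector bundle over $C$, or over $C\times S^1$, is the direct sum of its weight subbundles. So $K_L^*(C)=\bigoplus_{k\in\Z}\mathcal R_k$ is a graded ring. After splitting $C$ into invariant open and closed pieces, we may assume that the weights of $E$ are constant.

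The highest and lowest homogeneous components of $e$ are, up to sign, the determinants of the positive and negative weight parts of $E^*$. They are therefore units. Call their degrees $k_+\ge k_-$. Looking at the extreme components of a product shows that multiplication by $e$ is injective, and that its image meets $\bigoplus_{k_-\le k<k_+}\mathcal R_k$ only in zero. Division with remainder, from the top and from the bottom, shows that these two subgroups span $K_L^*(C)$.
\end{proof}

\end{document}
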